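\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\vV{{\mathcal V}}
\def\hH{{\mathcal H}}
\def\lL{{\mathcal L}}
\def\q{{\mathbf q}}
\def\ram{{\rm ram}}
\def\Gal{{\rm Gal}}
\def\Hom{{\rm Hom}}
\numberwithin{equation}{section}

\begin{document}
\title{Nilpotent Galois Groups over $\Q$ with Few Ramified Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

\begin{small}

Let $G$ be a finite nilpotent group with $d$ generators. The minimal ramification conjecture predicts that $G$ is the Galois group of an extension of $\Q$ in which only $d$ primes ramify, whereas the method of Scholz and Reichardt uses about $\log\vert G\vert$ primes. For $G$ of odd order we prove that fewer than $2^{\ell-1}(d+1)$ primes suffice, where $\ell$ is the derived length of $G$. So for each fixed derived length the conjecture holds up to a constant factor, whatever the order, class or rank of $G$. We also prove that $27d\exp(\frac32\sqrt{\log c})$ primes suffice, where $c$ is the class of $G$. In particular $d(\log\vert G\vert)^{o(1)}$ primes are always enough. The proof uses Koch's presentation of tame Galois groups and global Tate duality to prescribe the effect of one new ramified prime to first order. A counting argument then neutralizes the terms of higher order, over which we have no control.

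\end{small}

\section{Introduction}

For a finite group $G$, let $\ram(G)$ be the least number of places that ramify in a Galois extension of $\Q$ with group $G$. Our main result is the following:

\medskip

\noindent{\bf Theorem A} \, {\it Let $G$ be a non-trivial finite nilpotent group of odd order, generated by $d$ elements, of derived length $\ell$ and of nilpotency class $c$. Then
\begin{enumerate}
\item[(a)] $\ram(G) \, \leq \, 2^{\ell-1}(d+1)-1$;
\item[(b)] $\ram(G) \, \leq \, 27\, d\, \exp\left(\frac32\sqrt{\log c}\right)$.
\end{enumerate}
In both cases the extension can be taken to be totally real and tamely ramified.}

\medskip

Boston and Markin \cite{BM} conjecture that, for any finite $G\neq 1$, the number $\ram(G)$ is the minimal number of generators of $G/[G,G]$, or $1$ if $G$ is perfect. For nilpotent $G$ this is the minimal number of generators of $G$ itself, and it is a lower bound for $\ram(G)$ when $\vert G\vert$ is odd, by the Kronecker--Weber theorem. The case of $p$-groups is known as the {\it minimal ramification problem}.

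Theorem A falls short of this conjecture: it does not give the exact value, and it does not cover groups of even order. What part (a) gives is the conjectured order of magnitude for every fixed derived length. For instance, five primes suffice for every metabelian $p$-group on two generators ($p$ odd), although these groups have unbounded class and unbounded rank. Part (b) gives, for fixed $d$, a bound which grows more slowly than every power of the class.

The theorem of Scholz and Reichardt realizes a group of odd order $p^n$ with at most $n$ ramified primes (\cite{Se}, chapter 2). Plans \cite{Pl} replaced $n$ by a sum of ranks of the factors of the lower central series, and obtained the conjecture in class $2$ for odd order. See \cite{MU} for other base fields. For the largest $d$-generator groups of class $c$ and given large exponent, with $d\geq 2$, that sum is exponential in $c$, and it is unbounded already on two-generator metabelian groups. Kisilevsky and Sonn \cite{KS}, and Kisilevsky, Neftin and Sonn \cite{KNS}, proved the conjecture for semiabelian nilpotent groups. These are the groups built from split extensions with abelian kernel and from quotients. Our extensions will not be split.

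Since $c\leq \log\vert G\vert$, part (b) has the following consequence, to be compared with the bound of Scholz and Reichardt.

\medskip

\noindent{\bf Corollary B} \, {\it If $G\neq 1$ is nilpotent of odd order and is generated by $d$ elements, then
$$
\ram(G) \, \leq \, 27\,d\,\exp\left(\tfrac32\sqrt{\log\log\vert G\vert}\right).
$$}

Here is the plan of the proof. By a theorem of Koch, the Galois group of the maximal $p$-extension of $\Q$ unramified outside a set $S$ of primes $\equiv 1 \pmod p$ is presented like the group of a link. Each $v\in S$ contributes a generator $x_v$ and one relation, which involves a word $y_v$ representing Frobenius. Following the usual analogy (\cite{Mo}), we call $y_v$ the {\it longitude} of $v$. If we send the $x_v$ to generators of $G$ and all the longitudes happen to die, then $G$ is realized. In general their images generate a normal subgroup $I$. However large $I$ may be, it has only $\vert S\vert$ normal generators. We show that about $\vert S\vert$ new primes push all the longitudes, old and new, into $[I,I]$, and that $2\vert S\vert$ new primes push them about $\vert S\vert/5$ steps down the lower central series of $I$. Iteration gives the two bounds.

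The difficulty is that the Tchebotarev density theorem controls only those terms of the longitudes in which a new prime $q$ takes part once. The other terms measure the linking of the divisors of $q$ with one another, and we know nothing about them. The simplest case, where $I$ is abelian, shows the way around this. Provide $k$ candidates for each new prime. The unknown self-linkings then amount to $O(k)$ parameters, while the linkings between different candidates amount to about $k^2$ parameters, which are ours to choose. If we choose them at random, then with high probability, {\it whatever the self-linkings turn out to be}, some selection of candidates makes everything cancel. For this to work, each inertia generator must be expressible through the others, and an error-correcting code provides this redundancy cheaply.

Several of these ideas have antecedents. The use of global duality and auxiliary primes to solve embedding problems with local conditions is as in Neukirch \cite{Ne} and Ramakrishna \cite{Ra}. The device of playing several primes against each other, when the self-linking of one prime is out of reach, goes back to Shafarevich \cite{Sh}, and is the basis of the doubling argument of Khare, Larsen and Ramakrishna \cite{KLR}. The use of a product of sets of primes, on which the multilinear symbols dominate all the terms depending on fewer primes, comes from the work of Smith \cite{Sm}.

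\bigskip

\section{The first reduction and longitudes}

Put $\Gamma=\Gal(\overline\Q/\Q)$. All homomorphisms from $\Gamma$ or its subgroups are continuous. We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. The lower central series of a group $I$ is $I=\gamma_1(I)\supset\gamma_2(I)\supset\dots$.

Fix an odd integer $N>1$ and an integer $c\geq 1$. Let $\vV$ be the class of finite nilpotent groups of class at most $c$ and exponent dividing $N$. For a finite set $S$, let $F(S)$ be the free group in $\vV$ on generators $x_v$, $v\in S$. It is finite. If $S\subset S'$, then $F(S)$ is a subgroup of $F(S')$, and also the retract obtained by killing the other generators. We will twice use the following consequence of nilpotency:
\begin{equation}\label{nak}
\mbox{if $R'\subset R$ are normal in $E\in\vV$ and $R=R'[R,E]$, then $R=R'$.}
\end{equation}

Call a prime $v$ {\it admissible} if $v\equiv 1 \pmod N$. A {\it local pair} at $v$ is a pair $(\tau_v,\phi_v)$ of elements of some decomposition group $\Gamma_v\subset\Gamma$, where $\tau_v$ is an element of inertia which topologically generates tame inertia, and $\phi_v$ lifts Frobenius. The tame quotient of $\Gamma_v$ is defined by the relation $\phi_v\tau_v\phi_v^{-1}=\tau_v^v$. So, for admissible $v$ and $E\in\vV$, a homomorphism $\Gamma_v\to E$ is the same thing as a pair of commuting elements of $E$, namely the images of $\tau_v$ and $\phi_v$.

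We will use Koch's theorem in the following form.

\medskip

\noindent{\bf (K)} \, {\it Let $S$ be a finite set of admissible primes, with a local pair chosen at each. Let $\Gamma_S$ be the largest quotient of $\Gamma$ which is unramified outside $S$, nilpotent of class at most $c$, and of exponent dividing $N$. Then $x_v\mapsto\tau_v$ defines a surjection $F(S)\to\Gamma_S$. If $y_v\in F(S)$ is any preimage of $\phi_v$, the kernel is the normal closure of the elements $[x_v,y_v]$, $v\in S$.}

\medskip

Indeed, for each $p\mid N$, the Galois group of the maximal $p$-extension of $\Q$ unramified outside $S$ is minimally generated by the $\tau_v$, and is defined by the local relations $\phi_v\tau_v\phi_v^{-1}=\tau_v^v$ (\cite{Ko}, section 11.4). The second assertion amounts to the injectivity of the restriction of $H^2(\,\cdot\,,\F_p)$ to the local groups at $S$, so it does not depend on the choices made. Taking the product over $p$ and passing to the largest quotient in $\vV$ gives (K).

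For a family $y=(y_v)_{v\in S}$ of elements of $F(S)$, let $G(y)$ be the quotient of $F(S)$ by the normal closure of the $[x_v,y_v]$. When $S$ is a set of admissible primes, we say that $y$ is a {\it system of longitudes} for $S$ if there are a homomorphism $\rho:\Gamma\to G(y)$, unramified outside $S$, and local pairs such that
$$
\rho(\tau_v)=x_v, \qquad \rho(\phi_v)=y_v \qquad (v\in S).
$$
Such a $\rho$ is surjective. Systems of longitudes exist by (K). If $S_0\subset S$, the images of the $y_v$, $v\in S_0$, under the retraction $F(S)\to F(S_0)$ form a system of longitudes for $S_0$. We call it the {\it restriction} of $y$.

\medskip

\noindent{\bf Proposition 2.1} \, {\it Let $y$ be a system of longitudes for $S$, let $f:F(S)\to G$ be a surjective homomorphism, and let $I$ be a normal subgroup of $G$ containing every $f(y_v)$. Let $n>B\geq 1$, and let $e_1,\dots,e_n$ be elements of $I$, any $n-B$ of which have normal closure $I$ in $G$. Then there are a set $S'=S\sqcup\{q_1,\dots,q_n\}$ of admissible primes and a system of longitudes $y'$ for $S'$ such that
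$$
f'(y'_v)\, \in \, \gamma_{B+1}(I) \quad \mbox{for all } v\in S',
$$
where $f':F(S')\to G$ extends $f$ and sends $x_{q_i}$ to $e_i$.}

\medskip

\noindent{\bf Claim 2.2} \, {\it Proposition 2.1 \, $\implies$ \, Theorem A.}

\medskip

{\it Proof of Claim} \, Let $N$ be the exponent of $G$ and $c$ its class. For a normal subgroup $D$ of $G$, let $P(t,D)$ be the following assertion: there are a set $S$ of at most $t$ admissible primes, a system of longitudes $y$ for $S$, and a surjection $f:F(S)\to G$, such that $f(y_v)\in D$ for all $v\in S$.

If $P(t,1)$ holds, then $f$ factors through $G(y)$, and $f\circ\rho$ cuts out a $G$-extension of $\Q$ unramified outside $S$. It is totally real because $\vert G\vert$ is odd, and tame because admissible primes do not divide $\vert G\vert$. So it suffices to prove $P(t,1)$ for suitable $t$.

We start from $P(d,[G,G])$, which comes from Scholz's choice of primes. Choose $v_1,\dots,v_d$ in turn, with $v_j$ split completely in the field generated by $\mu_N$ and by the $\mu_{v_i}$ and $v_i^{1/N}$ for $i<j$. These primes are admissible, and each is an $N$-th power modulo the others. Let $S$ be the set they form. The compositum of the subfields of degree $N$ of the $\Q(\mu_{v_j})$ has group $(\Z/N)^d$, and in it the decomposition group of each $v_j$ equals its inertia group. So we may choose the $\phi_{v_j}$ to be trivial on it. The map from $F(S)^{\rm ab}\simeq(\Z/N)^d$ onto its Galois group is bijective. Hence the longitudes given by (K) lie in $[F(S),F(S)]$, and any surjection $f:F(S)\to G$ will do.

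Next, suppose that $P(t,D)$ holds, and that for each $p\mid N$ there is a linear code over $\F_p$ of length $n$, dimension $t$ and minimum distance $>B\geq 1$. We assert that
\begin{equation}\label{step}
P(t+n,\gamma_{B+1}(D)) \ \mbox{ holds.}
\end{equation}
Let $g_1,\dots,g_t$ be the elements $f(y_v)$, padded with $1$'s, and let $I\subset D$ be their normal closure. By the Chinese remainder theorem, there is an integer $t\times n$ matrix $(a_{ji})$ which reduces to a generator matrix of the given code modulo each $p\mid N$. After the deletion of any $B$ columns it still has rank $t$ modulo each such $p$. Put $e_i=\prod_j g_j^{a_{ji}}$. The abelian group $I/[I,G]$ is generated by the $g_j$ and is killed by $N$, so it is generated by any $n-B$ of the $e_i$. By (\ref{nak}) these have normal closure $I$. Now Proposition 2.1 gives (\ref{step}).

{\it Part (a)}: \, Take $B=1$ and the code of length $t+1$ with a single parity check. Then $P(t,D)$ implies $P(2t+1,[D,D])$. Applying this $\ell-1$ times to $P(d,[G,G])$ gives $P(2^{\ell-1}(d+1)-1,1)$.

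{\it Part (b)}: \, By (a) we may assume that $c\geq 2$, and so $d\geq 2$. Take $n=2t$ and $B=\lfloor t/5\rfloor$. If $B\geq 1$, the number of vectors of weight at most $B$ in $\F_p^{2t}$ is at most
$$
\binom{2t}{B}p^B \, \leq \, (2et/B)^Bp^B \, \leq \, (10e)^{t/5}p^{t/5} \, < \, p^t,
$$
because $(10e)^{1/5}<2<3^{4/5}$. So with positive probability, the kernel of a random linear map $\F_p^{2t}\to\F_p^t$ contains no non-zero vector of weight at most $B$. Any $t$-dimensional subspace of that kernel is a code of the required kind. Therefore
$$
P(t,\gamma_m(G)) \ \implies \ P(3t,\gamma_{m(B+1)}(G)).
$$
This also holds, trivially, when $B=0$. For $t=3^id$ we have $B+1>t/5>3^{i-1}$. Starting from $P(d,G)$, we get after $j\geq 2$ steps
$$
P(3^jd,\gamma_m(G)) \quad \mbox{with} \quad m\geq 3^{(j-1)(j-2)/2}.
$$
For $j=2+\lceil\sqrt{2\log_3c}\,\rceil$ we have $m>c$, so that $\gamma_m(G)=1$. Finally,
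$$
3^j \, \leq \, 27\exp\left(\sqrt{2\log 3\cdot\log c}\right),
$$
and $2\log 3<9/4$.

Done.

\bigskip

\section{The second reduction}

The next statement says how much of the effect of one new prime can be prescribed.

\medskip

\noindent{\bf Proposition 3.1} \, {\it Let $y$ be a system of longitudes for $S$, and let $J$ be the normal closure of $x_\ast$ in $F(S\sqcup\{\ast\})$. Let $u_v\in J$ ($v\in S$) and $u_\ast\in F(S)$ be arbitrary. Then there is an admissible prime $q\notin S$ such that, once $\ast$ is identified with $q$, the set $S\cup\{q\}$ has a system of longitudes $y'$ with
\begin{enumerate}
\item[(a)] $y'_v\in y_v\,u_v\,[J,J]$ for all $v\in S$;
\item[(b)] $y'_q\in u_\ast J$.
\end{enumerate}}

\medskip

\noindent{\bf Claim 3.2} \, {\it Proposition 3.1 \, $\implies$ \, Theorem A.}

\medskip

{\it Proof of Claim} \, By Claim 2.2, we have to deduce Proposition 2.1. Write $I_j=\gamma_j(I)$ for $j\geq 1$, and $I_0=I$. After replacing $G$ by $G/I_{B+1}$, we may assume that $I_{B+1}=1$.

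Let $k$ be a large integer. All implied constants below may depend on $N$, $c$ and the data of Proposition 2.1, but not on $k$. Let
$$
X \, = \, X_1\sqcup\dots\sqcup X_n, \qquad \vert X_i\vert=k,
$$
be a set of labels, and call the $X_i$ {\it blocks}. Fix a total order on $S\sqcup X$ in which $S$ comes first.

\medskip

{\it Step 1: Choosing $nk$ primes}. \, By a {\it monomial} we mean a list
$$
\mu \, = \, (o;\ \xi_1,\dots,\xi_j;\ h_1,\dots,h_j), \qquad 1\leq j\leq B,
$$
with $o\in S\sqcup X$, $\xi_i\in X$ and $h_i\in F(S)$, subject to one condition: the labels $\xi_1,\dots,\xi_j$, together with $o$ if $o\in X$, lie in pairwise different blocks. These labels form the {\it support} of $\mu$. Their number is the {\it size} of $\mu$. It is $j$ if $o\in S$, and $j+1$ if $o\in X$. We call $o$ the {\it owner} of $\mu$, and attach to $\mu$ the left-normed commutator
$$
\kappa_\mu \, = \, [x_{\xi_1}^{h_1},\dots,x_{\xi_j}^{h_j}] \, \in \, F(S\sqcup X),
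$$
which for $j=1$ is just $x_{\xi_1}^{h_1}$. There are $O(k^a)$ monomials of size $a$.

Suppose that an exponent $z_\mu\in\Z/N$ is given for each $\mu$. These exponents will be specified in Step 4. For $\xi\in X$ and $o\leq\xi$, let $u_{o,\xi}$ be the product, in a fixed order, of the $\kappa_\mu^{z_\mu}$ over the monomials with owner $o$ whose support has largest element $\xi$. If $o<\xi$, then $u_{o,\xi}$ lies in the normal closure of $x_\xi$ in the group generated by the $x_{o'}$ with $o'\leq\xi$. The element $u_{\xi,\xi}$ involves only generators that precede $x_\xi$.

So we may apply Proposition 3.1 once for each $\xi\in X$, in increasing order. This identifies $X$ with a set of admissible primes, and gives a system of longitudes $\tilde y$ for $S\sqcup X$ of the form
\begin{equation}\label{prod}
\tilde y_o \, = \, y_o\prod_{\xi\in X,\ \xi\geq o} u_{o,\xi}\,\alpha_{o,\xi}.
\end{equation}
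Here we have put $y_o=1$ for $o\in X$. All that we know about the factors $\alpha_{o,\xi}$ is that
$$
\alpha_{\xi,\xi}\in J_\xi, \qquad \alpha_{o,\xi}\in[J_\xi,J_\xi] \quad (o<\xi),
$$
where $J_\xi$ is the normal closure of $x_\xi$ in $F(S\sqcup X)$. They may depend on the $z_\mu$ in any way.

Put $\Omega=X_1\times\dots\times X_n$. For $\q=(q_1,\dots,q_n)\in\Omega$, let $f_\q:F(S\sqcup X)\to G$ be the extension of $f$ which sends $x_{q_i}$ to $e_i$ and every other $x_\xi$ to $1$. Define
$$
\varepsilon(\q) \, = \, \Big( (f_\q(\tilde y_v))_{v\in S},\ (f_\q(\tilde y_{q_i}))_{1\leq i\leq n}\Big) \, \in \, W:=I^S\times I^n.
$$
If $\varepsilon(\q)=1$, the restriction of $\tilde y$ to $S\cup\{q_1,\dots,q_n\}$ is as required in Proposition 2.1. We will find such a $\q$ by working down the filtration
$$
W_a \, = \, I_a^S\times I_{a-1}^n, \qquad W=W_1\supset W_2\supset\dots\supset W_{B+2}=1.
$$
The group $V_a=W_a/W_{a+1}$ is central in $W/W_{a+1}$. A monomial of size $a$ contributes to $\varepsilon(\q)$ only if its support is contained in $\{q_1,\dots,q_n\}$, and its contribution then lies in $W_a$. Let $\zeta_a(\q)\in V_a$ be the product of the contributions of the factors $\kappa_\mu^{z_\mu}$ of size $a$.

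\medskip

{\it Step 2: The unknown factors carry little information}. \, We show that for $1\leq a\leq B+1$ there is a set $\hH_a$ of functions $\Omega\to W/W_{a+1}$, independent of the $z_\mu$ and the $\alpha_{o,\xi}$, with
\begin{equation}\label{few}
\log\vert\hH_a\vert \, = \, O(k^{a-1}),
\end{equation}
and with the following property. Whatever the $z_\mu$ and $\alpha_{o,\xi}$ are, some $\beta\in\hH_a$ satisfies
\begin{equation}\label{split}
\varepsilon(\q) \, \equiv \, \beta(\q)\,\zeta_a(\q) \pmod{W_{a+1}} \quad \mbox{for all } \q\in\Omega.
\end{equation}

Call the symbols $x_\xi^h$, $h\in F(S)$, the {\it $\xi$-letters}. As $\xi$ runs over $X$, there are $O(k)$ letters in all. Consider iterated commutators of letters, with arbitrary bracketing. The {\it weight} of one is its number of entries, so that a letter has weight $1$. Fix $\xi$. For $i\in\{1,2\}$ and $s\geq 1$, let $D^i_s$ be the subgroup of $F(S\sqcup X)$ generated by the commutators of weight at least $s$ which have at least $i$ entries that are $\xi$-letters.

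Conjugation by $F(S)$ permutes these generators, and $\kappa^x=\kappa[\kappa,x]$ for any letter $x$. So $D^i_s$ is normal in $F(S\sqcup X)$. It follows that $J_\xi\subset D^1_1$. Since the generators of $D^1_1$ commute modulo $D^2_1$, we also have $[J_\xi,J_\xi]\subset D^2_1$. Moreover $D^i_s/D^i_{s+1}$ is abelian and is generated by commutators of weight $s$, and $D^i_{c+1}=1$. Hence every element of $D^i_1$ can be written as
$$
\prod_\kappa \kappa^{b_\kappa}, \qquad b_\kappa\in\Z/N,
$$
where $\kappa$ runs, in a fixed order of non-decreasing weight, over the formal commutators of weight at most $c$ having at least $i$ entries that are $\xi$-letters. There are $O(k^{s-i})$ such commutators of weight $s\geq i$, and none of smaller weight.

Write each $\alpha_{o,\xi}$ in this way. Every $f_\q$ sends letters into $I$, and so sends commutators of weight $s$ into $I_s$. We now count the exponents $b_\kappa$ which can affect $\varepsilon$ modulo $W_{a+1}$.
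\begin{enumerate}
\item[(i)] If $o\in S$, only weights $\leq a$ matter, and $i=2$. There are $O(k)$ pairs $(o,\xi)$, with $O(k^{a-2})$ exponents each, and none if $a<2$.
\item[(ii)] If $o\in X$ and $o<\xi$, only weights $\leq a-1$ matter, and $i=2$. There are $O(k^2)$ pairs, with $O(k^{a-3})$ exponents each, and none if $a<3$.
\item[(iii)] If $o=\xi$, only weights $\leq a-1$ matter, and $i=1$. There are $O(k)$ pairs, with $O(k^{a-2})$ exponents each, and none if $a<2$.
\end{enumerate}
This makes $O(k^{a-1})$ exponents. There are also $O(k^{a-1})$ exponents $z_\mu$ with $\mu$ of size less than $a$. Modulo $W_{a+1}$, the monomials of size greater than $a$ contribute nothing. Those of size $a$ contribute central factors, with product $\zeta_a(\q)$. What remains of (\ref{prod}) defines a function $\beta$ of $\q$ which is determined by the $O(k^{a-1})$ exponents just counted. Let $\hH_a$ be the set of functions obtained from all possible values of these exponents. Then (\ref{few}) and (\ref{split}) hold.

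\medskip

{\it Step 3: The monomials generate}. \, Fix $\q$ and $a$. The map $(z_\mu)\mapsto\zeta_a(\q)$ is a homomorphism to $V_a$, and we claim that it is surjective.

Monomials with different owners contribute to different coordinates of $W$. So it suffices to show, for $1\leq j\leq B$ and any index $i_0$, that $I_j/I_{j+1}$ is generated by the elements
$$
[e_{i_1}^{g_1},\dots,e_{i_j}^{g_j}], \qquad g_1,\dots,g_j\in G=f(F(S)),
$$
in which $i_0,i_1,\dots,i_j$ are distinct. Let $\chi$ be a non-trivial character of $I_j/I_{j+1}$. Then $(b_1,\dots,b_j)\mapsto\chi([b_1,\dots,b_j])$ is a non-trivial multilinear form on $I/I_2$. We fill in its arguments from left to right, keeping the form non-trivial. When we come to the $s$-th argument, the indices $i_0,\dots,i_{s-1}$ are excluded, and there are $s\leq B$ of them. The conjugates of the remaining $e_i$ generate $I$, so one of these conjugates keeps the form non-trivial. We end with an element of the above shape on which $\chi$ is non-trivial. This proves the claim.

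\medskip

{\it Step 4: Choosing the exponents}. \, Choose the $z_\mu\in\Z/N$ independently and uniformly at random. Fix $a$ and $\beta\in\hH_a$, and put
$$
A(\beta) \, = \, \#\{\q\in\Omega \, : \, \beta(\q)\zeta_a(\q)=1\}.
$$
By Step 3, each $\zeta_a(\q)$ is uniformly distributed in $V_a$. So the expectation of $A(\beta)$ is $\#\{\q:\beta(\q)\in V_a\}/\vert V_a\vert$.

We recall the bounded differences inequality \cite{McD}. If a function of independent random variables changes by at most $c_i$ when the $i$-th variable is changed, then it falls below its expectation by more than $\lambda$ with probability at most $\exp(-2\lambda^2/\sum c_i^2)$. Now $A(\beta)$ is a function of the $O(k^a)$ variables $z_\mu$ of size $a$, and each of them affects at most $k^{n-a}$ points $\q$. Thus $\sum c_i^2=O(k^{2n-a})$. Put $\theta=((B+2)\vert W\vert)^{-1}$. Then the inequality
\begin{equation}\label{count}
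A(\beta) \, \geq \, \frac{\#\{\q:\beta(\q)\in V_a\}}{\vert V_a\vert} \, - \, \theta k^n
\end{equation}
fails with probability at most $\exp(-\delta k^a)$, where $\delta>0$ is independent of $k$ and $\beta$. By (\ref{few}), for $k$ large there is a choice of the $z_\mu$ for which (\ref{count}) holds for {\it all} $a\leq B+1$ and {\it all} $\beta\in\hH_a$.

Fix such a choice, and carry out Step 1 with it. Let $\Omega_a$ be the set of $\q$ with $\varepsilon(\q)\in W_a$, so that $\Omega_1=\Omega$. Applying (\ref{count}) to the function $\beta$ of (\ref{split}), we get
$$
\vert\Omega_{a+1}\vert \, \geq \, \vert\Omega_a\vert/\vert V_a\vert-\theta k^n \qquad (1\leq a\leq B+1).
$$
Hence $\vert\Omega_{B+2}\vert\geq(\vert W\vert^{-1}-(B+1)\theta)k^n>0$. Any $\q\in\Omega_{B+2}$ has $\varepsilon(\q)=1$.

Done.

\bigskip

\section{Removing a cohomological obstruction with one prime}

The arithmetic input to Proposition 3.1 is the Lemma below. It needs only one new prime because the kernel is cyclic as a module, although it may have large rank as a group.

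\medskip

\noindent{\bf Lemma 4.1} \, {\it Let $E\in\vV$, and let $m\in E$ be an element whose normal closure $M$ is abelian. Put $H=E/M$, and let $g\in H$ fix $m$. Let $\rho:\Gamma\to H$ be surjective and unramified outside a finite set $S$ of admissible primes. For each $v\in S$, let $\rho_v:\Gamma_v\to E$ be a lift of $\rho\vert_{\Gamma_v}$. Then there are an admissible prime $q\notin S$, a local pair $(\tau_q,\phi_q)$, and a surjective lift $\rho':\Gamma\to E$ of $\rho$ such that
\begin{enumerate}
\item[(a)] $\rho'$ is unramified outside $S\cup\{q\}$;
\item[(b)] $\rho'\vert_{\Gamma_v}$ is conjugate to $\rho_v$ for each $v\in S$;
\item[(c)] $\rho'(\tau_q)=m$ and $\rho(\phi_q)=g$.
\end{enumerate}}

\medskip

{\it Proof}. \, View $M$ as a $\Gamma$-module through $\rho$, and put $M'=\Hom(M,\mu_N)$. Fix an isomorphism of groups $\mu_N\simeq\Z/N$, and let $\langle\ ,\ \rangle_v$ be the local Tate pairing, with values in $\Z/N$. Since $N$ is odd, the real place plays no role. Write $H^1_{\rm ur}$ for the group of local classes which vanish on inertia. If $v\notin S$ and $v\nmid N$, the groups $H^1_{\rm ur}$ for $M$ and for $M'$ are exact annihilators of each other.

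We use two consequences of Poitou--Tate duality (\cite{Mi}, Theorem I.4.10).
\begin{enumerate}
\item[(D1)] The group of everywhere locally trivial classes in $H^2(\Q,M)$ is dual to the group of everywhere locally trivial classes in $H^1(\Q,M')$.
\item[(D2)] Let $\lL_v\subset H^1(\Q_v,M)$ be subgroups, equal to $H^1_{\rm ur}$ for almost all $v$. Let $a_v\in H^1(\Q_v,M)$ be classes, almost all zero. Suppose that $\sum_v\langle a_v,\eta_v\rangle_v=0$ for every $\eta\in H^1(\Q,M')$ with $\eta_v\in\lL_v^\perp$ for all $v$. Then there is a $z\in H^1(\Q,M)$ with $z_v\in a_v+\lL_v$ for all $v$.
\end{enumerate}

Let $K$ be the field cut out by $\rho$, and put $L=K(\mu_N)$ and $\Gamma_L=\Gal(\overline\Q/L)$. As $K$ is unramified at the divisors of $N$,
$$
\Gal(L/\Q) \, = \, H\times(\Z/N)^\times.
$$
The central element $(1,-1)$ acts as $-1$ on $M'$, which has odd order. So $H^1(L/\Q,M')=0$, and restriction gives an injection
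\begin{equation}\label{inj}
H^1(\Q,M') \, \hookrightarrow \, \Hom_\Gamma(\Gamma_L,M').
\end{equation}
By Tchebotarev, an everywhere locally trivial class in $H^1(\Q,M')$ is therefore zero. By (D1), the same is true in $H^2(\Q,M)$.

The obstruction to lifting $\rho$ to $E$ lies in $H^2(\Q,M)$. It vanishes at $v\in S$ by hypothesis. It vanishes at $v\notin S$ because an unramified homomorphism has an unramified lift. So a lift $\rho_0:\Gamma\to E$ exists. For $v\notin S$ choose an unramified lift $\rho_v$ of $\rho\vert_{\Gamma_v}$, taking $\rho_v=\rho_0\vert_{\Gamma_v}$ whenever $\rho_0$ is unramified at $v$. For every prime $v$, let $a_v$ be the class of the cocycle $\sigma\mapsto\rho_v(\sigma)\rho_0(\sigma)^{-1}$ on $\Gamma_v$. Almost all $a_v$ are zero.

Put $\lL_v=0$ for $v\in S$, and $\lL_v=H^1_{\rm ur}$ otherwise. Let $Y$ be the group of $\eta\in H^1(\Q,M')$ with $\eta_v\in\lL_v^\perp$ for all $v$. Its elements are unramified outside $S$ and the divisors of $N$, so $Y$ is finite. Let $L_Y$ be the finite extension of $L$ cut out by their restrictions to $\Gamma_L$. It is Galois over $\Q$.

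The homomorphism
\begin{equation}\label{surj}
\Gamma_L \, \to \, \Hom(Y,\Z/N), \qquad h\mapsto\big(\eta\mapsto\eta(h)(m)\big),
\end{equation}
is surjective. Otherwise there would be an $\eta\neq 0$ in $Y$ such that $\eta(\Gamma_L)$ annihilates $m$. But $\eta(\Gamma_L)$ is a $\Gamma$-submodule of $M'$, and $m$ generates the module $M$. So $\eta(\Gamma_L)=0$, which contradicts (\ref{inj}).

Choose $\sigma\in\Gamma$ with image $(g,1)$ in $\Gal(L/\Q)$. As $\sigma$ fixes both $m$ and $\mu_N$, the value $\eta(\sigma)(m)$ does not depend on the cocycle representing $\eta$. By the surjectivity of (\ref{surj}), there is an $h\in\Gamma_L$ such that
\begin{equation}\label{frob}
\eta(h\sigma)(m) \, = \, \eta(h)(m)+\eta(\sigma)(m) \, = \, -\sum_v\langle a_v,\eta_v\rangle_v \quad \mbox{for all } \eta\in Y.
\end{equation}
By Tchebotarev, there is a prime $q\notin S$, unramified in $L_Y$ and for $\rho_0$, with a Frobenius element $\phi_q$ which agrees with $h\sigma$ on $L_Y$. Then $q$ is admissible, $\rho(\phi_q)=g$, and $a_q=0$.

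The local pairing between $H^1(\Q_q,\Z/N)/H^1_{\rm ur}$ and $H^1_{\rm ur}(\Q_q,\mu_N)$ is a perfect pairing of cyclic groups of order $N$. So we can choose $\tau_q$ such that it is given by $(\psi,\omega)\mapsto\psi(\tau_q)\,\omega(\phi_q)$. Take $\psi$ with $\psi(\tau_q)=1$. The map $\Z/N\to M$, $1\mapsto m$, is $\Gamma_q$-equivariant, since $g$ fixes $m$. Redefine $a_q$ to be the image of $\psi$ under this map. Then $a_q(\tau_q)=m$, and by functoriality
$$
\langle a_q,\eta_q\rangle_q \, = \, \eta(\phi_q)(m) \, = \, \eta(h\sigma)(m) \qquad (\eta\in Y).
$$
By (\ref{frob}), the new family $(a_v)$ satisfies the hypothesis of (D2).

Let $z$ be a cocycle representing the class given by (D2), and put $\rho'=z\cdot\rho_0$. For $v\in S$ we have $z_v=a_v$, which gives (b). For $v\notin S$ the inertia group acts trivially on $M$, so the cocycles $z$ and $a_v$ agree on it. This gives (a), and also $\rho'(\tau_q)=m$. Finally, the image of $\rho'$ maps onto $H$ and contains $m$, so it is all of $E$.

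Done.

\bigskip

\section{Prescribing the longitudes}

We now prove Proposition 3.1. Write $S'=S\sqcup\{\ast\}$ and $F=F(S')$, and put
$$
w_v=y_vu_v \quad (v\in S), \qquad w_\ast=u_\ast.
$$
Let $R$ be the normal closure in $F$ of the $[x_v,w_v]$, $v\in S'$, and put
$$
E \, = \, F/R[J,J].
$$
The image $M$ of $J$ in $E$ is abelian, and it is the normal closure of the image $m$ of $x_\ast$. We have $E/M=G(y)$, and the image $g$ of $w_\ast$ in $G(y)$ fixes $m$.

Since $y$ is a system of longitudes, it comes with a surjection $\rho:\Gamma\to G(y)$ and with local pairs at the primes of $S$. For $v\in S$ the elements $x_v$ and $w_v$ commute in $E$. So $\tau_v\mapsto x_v$, $\phi_v\mapsto w_v$ defines a lift $\rho_v:\Gamma_v\to E$ of $\rho\vert_{\Gamma_v}$. Let $q$ and $\rho'$ be given by Lemma 4.1, and identify $\ast$ with $q$.

As $\rho'$ is surjective, we may replace the local pairs at $S$ by conjugates in $\Gamma$ so that $\rho'(\tau_v)=x_v$ and $\rho'(\phi_v)=w_v$ in $E$. At $q$ we have $\rho'(\tau_q)=x_q$ and $\rho'(\phi_q)\in w_qM$. Multiplying $w_q$ on the right by an element of $J$ does not change $[x_q,w_q]$ modulo $[J,J]$, and so does not change $E$. After such a modification we have $w_q\in u_\ast J$, and
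\begin{equation}\label{match}
\rho'(\tau_v)=x_v, \qquad \rho'(\phi_v)=w_v \quad \mbox{in $E$, for all } v\in S'.
\end{equation}

Apply (K) to $S'$ with these local pairs. Let $R'$ be the kernel of $F\to\Gamma_{S'}$, and let $y'_v\in F$ be a preimage of $\phi_v$. Then $R'$ is the normal closure of the $[x_v,y'_v]$. The homomorphism $\rho'$ factors through $\Gamma_{S'}$, and by (\ref{match}) the composite $F\to\Gamma_{S'}\to E$ is the natural projection. Using bars for images in $\overline F=F/[J,J]$, we obtain
$$
\overline{R'}\subset\overline R, \qquad \overline{y'_v}\in\overline{w_v}\,\overline R \quad (v\in S').
$$
Since $\overline R$ is central modulo $[\overline R,\overline F]$, the second relation gives
$$
\overline{[x_v,y'_v]} \, \equiv \, \overline{[x_v,w_v]} \pmod{[\overline R,\overline F]}.
$$
Hence $\overline R=\overline{R'}\,[\overline R,\overline F]$, and so $\overline R=\overline{R'}$ by (\ref{nak}).

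It follows that $y'_v\in w_v[J,J]R'$. We are free to change the preimage $y'_v$ by an element of $R'$, so we may take
$$
y'_v \, \in \, w_v[J,J] \quad \mbox{for all } v\in S'.
$$
By (K), which holds for any choice of preimages, $G(y')=\Gamma_{S'}$. So $y'$ is a system of longitudes for $S'$, and it satisfies (a) and (b) of Proposition 3.1.

In view of Claim 3.2, Theorem A is now proved, and with it Corollary B.

\end{document}
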